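\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\er{\mathbb{R}}
\newcommand\ce{\mathbb{C}}
\newcommand\ImH{\operatorname{Im}\mathbb{H}}
\newcommand\ii{\mathsf{i}}
\newcommand\eps{\varepsilon}
\newcommand\intp{\mathbin\lrcorner}
\newcommand\curv{\mathcal{R}}
\newcommand\dif{\mathrm{d}}
\newcommand\id{\mathrm{id}}
\newcommand\vol{\mathrm{vol}}
\DeclareMathOperator\Ric{Ric}
\DeclareMathOperator\tr{tr}

\title{Killing spinor-valued forms and the Einstein condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Somberg and Zima solved the equation for Killing spinor-valued forms on
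spaces of constant curvature, and left open whether a solution forces a
Riemannian metric to be Einstein. We show that it does not. There are
complete counterexamples with nonzero Killing number in every dimension
$n\ge3$, and compact ones in every odd dimension $n\ge5$. For $n\ge9$
we prove that a solution of degree $p\ge1$ with nonzero Killing number
forces the Einstein condition if and only if $p\ge n-1$. We also find
the exact range of degrees for $n=3$ and $n=4$. In degree $n-1$ all such
solutions come from the metric cone, with no assumption on the
curvature.
\end{abstract}

\begin{quote}
\small
\textit{Keywords:} spinor-valued differential forms, Killing equations,
Einstein metric, Sasakian manifold, warped product

\textit{MSC2020 classification:} 53C25, 53C27, 35N10
\end{quote}

\section{Introduction}

Killing spinor-valued forms combine two classical overdetermined
systems, those for Killing spinors and for Killing--Yano forms. The two
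restrict a Riemannian metric very differently. A Killing spinor with
Killing number $a$ on an $n$-manifold forces $\Ric=4a^2(n-1)g$ by
Friedrich \cite{fri80}, and the complete manifolds carrying one were
described by Bär \cite{bar93} and Baum \cite{bau89}. Killing--Yano forms
exist on all Sasakian manifolds, Einstein or not, cf.\ \cite{sem03}.

Somberg and Zima developed the cone construction for the combined
equation in \cite{sz16} and its integrability conditions in \cite{sz20}.
They applied both to find all solutions on the model spaces of nonzero
constant curvature. They closed \cite{sz20} with the problem of whether
a solution forces the metric to be Einstein. No counterexample was
known, and a computer search on Berger spheres had given none.

The present article answers this question in the negative, and shows
that the answer is governed by the degree $p$ of the form. Assume that
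the Killing number is nonzero. Then the metric must be Einstein if
$p\ge n-1$ or $(n,p)=(4,2)$. It need not be Einstein if $p=1$ and
$n\ge3$, if $p=2$ and $n\ge7$, or if $1\le p\le n-2$ and $n\ge9$. This
decides every pair $(n,p)$ with $n\ge3$ except twelve, all in dimensions
$5$ to $8$. Compactness does not restore the Einstein condition: there
are compact counterexamples for all odd $n\ge5$ and
$1\le p\le\frac{n-3}2$.

Our examples use several known ingredients. These are Moroianu's
$\mathrm{Spin}^c$ Killing spinors on Sasakian manifolds \cite{mor97},
the warped products familiar from Killing spinors \cite{bau89},
\cite{bar93}, the parallel spinor-valued $1$-forms on $\mathrm{SU}(3)$
\cite{hit01}, \cite{hs19}, and the additional solutions of degree $1$
found in \cite{sz20}. On the rigidity side, Homma, Imada and Ohno
\cite{hio26} proved the Einstein condition in dimension $3$ for a
different equation, that of higher spin Killing spinors.

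The article is organized as follows. Section~\ref{sec:def} fixes the
notation and recalls the first integrability condition. In
Section~\ref{sec:top} we treat the degree $n-1$ on an arbitrary
Riemannian spin manifold. We prove that the metric is Einstein and that
every solution comes from the cone. In this degree the hypothesis of
constant curvature is thus removed from the classification in
\cite{sz20}. Section~\ref{sec:four} deals with $2$-forms in dimension
$4$.

In Section~\ref{sec:circle} we construct the compact counterexamples.
They include all non-round Berger spheres of dimension $4k+3\ge7$.
Section~\ref{sec:warp} gives the counterexamples in the other dimensions
and degrees, and ends with the main result, Theorem~\ref{main}. The last
section lists what remains open.

\section{Killing spinor-valued differential forms}\label{sec:def}

Throughout, $(M,g)$ is a connected Riemannian spin manifold of dimension
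$n\ge3$, with complex spinor bundle $\Sigma M$, Levi-Civita connection
$\nabla$ and curvature $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.
We write $e_1,\dots,e_n$ for an orthonormal frame. Clifford
multiplication satisfies $X\cdot X\cdot\psi=-|X|^2\psi$ and is
skew-Hermitian. The Hermitian product is linear in its first argument.

A skew endomorphism $A$ acts on spinors by
$\frac14\sum_ie_i\cdot Ae_i\cdot{}$. Put
$\rho(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. For $X\perp Y$ this endomorphism
acts on spinors by $-\frac12X\cdot Y\cdot{}$. On an ordinary form
$\beta$ it acts by
$X\intp(Y^\flat\wedge\beta)-Y\intp(X^\flat\wedge\beta)$.
For $a\in\ce$ let $\nabla^a_X=\nabla_X-aX\cdot{}$.

\begin{dfn}[\cite{sz20}]
A spinor-valued $p$-form $\Phi$, $p\ge1$, is a \emph{Killing
spinor-valued form} with \emph{Killing number} $a$ if
\begin{equation}\label{eq:kill}
 \nabla^a_X\Phi=X\intp\Xi\qquad\text{for all }X,
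\end{equation}
for some spinor-valued $(p+1)$-form $\Xi$. It is \emph{special} with
constant $c\in\er$ if also $\nabla^a_X\Xi=-cX^\flat\wedge\Phi$.
\end{dfn}

We use three results of \cite{sz20}, from its Sections 2.1, 5.3 and 6.3.
\begin{enumerate}
\item[(A)] The pair $(\Phi,\Xi)$ is parallel for a linear connection.
Hence a nonzero solution does not vanish on any nonempty open set.
\item[(B)] For $\eps=\pm1$, special solutions of degree $p$ with
$a=\pm\frac12\sqrt\eps$ and $c=\eps$ correspond bijectively to parallel
spinor-valued $(p+1)$-forms on the cone $\eps\,\dif r^2+r^2g$. Killing
spinors correspond to parallel spinors in the same way. For odd $n$ the
values on the cone are half-spinors, whose chirality is given by the
sign of $a$.
\item[(C)] The unit sphere and the hyperbolic space of curvature $-1$,
in any dimension at least $2$, carry nonzero Killing spinor-valued
$1$-forms with Killing numbers $\frac32$ and $\frac32\ii$, respectively.
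\end{enumerate}

Consider the complex algebraic curvature tensor
\[
 \curv_{X,Y}=R_{X,Y}-4a^2\rho(X\wedge Y).
\]
On spinors it is the curvature of $\nabla^a$. We let it act on both the
form part and the spinor part of $\Phi$. Differentiating \eqref{eq:kill}
and skew-symmetrizing gives the first integrability condition of
\cite{sz20} in the form
\begin{equation}\label{eq:int}
 \curv_{X,Y}\Phi=Y\intp\Lambda_X-X\intp\Lambda_Y,\qquad
 \Lambda_X=\nabla^a_X\Xi+4a^2X^\flat\wedge\Phi .
\end{equation}

\section{Forms of degree $n-1$}\label{sec:top}

Let $\Phi$ be a solution of degree $n-1$. Define spinor-valued $1$-forms
$W,\alpha$ and spinors $\chi,\varphi$ by
\[
 \Phi=\sum_i(e_i\intp\vol)\otimes W_i,\quad \Xi=\vol\otimes\chi,\quad
 \Lambda_X=\vol\otimes\alpha(X),\quad \varphi=\sum_ie_i\cdot W_i,
\]
where $W_i=W(e_i)$. Equations \eqref{eq:kill} and \eqref{eq:int} become
\begin{align}
 (\nabla_XW)(Y)&=aX\cdot W(Y)+g(X,Y)\chi,\label{eq:W}\\
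 \curv_{X,Y}\big(W(Z)\big)-W(\curv_{X,Y}Z)
  &=g(Y,Z)\alpha(X)-g(X,Z)\alpha(Y).\label{eq:RW}
\end{align}
We write the Ricci endomorphism of $\curv$ as
\[
 S=\Ric-4a^2(n-1)\,\id=(n-2)P+s\,\id,\qquad s=\tr P .
\]
Our aim is to prove $P=0$. The next three lemmas concern a single point.
There we choose the real orthonormal frame so that $Pe_i=\lambda_ie_i$.
All $\lambda_i$ have the same imaginary part
$b=-2\operatorname{Im}(a^2)$. Put $\curv_{ij}=\curv_{e_i,e_j}$ and
$T(X)=\sum_i\curv_{X,e_i}W_i$, where $\curv$ acts on the spinor $W_i$.

\subsection{Algebraic consequences of integrability}

We first obtain an identity that does not contain the Weyl tensor.

\begin{lem}
For all $X$ we have
\begin{gather}
 \alpha(X)=\tfrac12PX\cdot\varphi,\label{eq:alpha}\\
 T(X)-W(SX)=\tfrac{n-1}2PX\cdot\varphi,\label{eq:T}\\
 (n-5)s\,W(X)-4(n-2)W(PX)=\big((2n-3)PX+sX\big)\cdot\varphi.
 \label{eq:key}
\end{gather}
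Moreover,
\begin{equation}\label{eq:aux}
 \sum_i\lambda_ie_i\cdot W_i=s\varphi,\qquad
 \curv_{ij}\varphi=\tfrac12(\lambda_i+\lambda_j)\,
 e_j\cdot e_i\cdot\varphi\quad(i\ne j).
\end{equation}
\end{lem}

\begin{proof}
The symmetries of $\curv$ give the usual identities on spinors,
\begin{gather*}
 \sum_je_j\cdot\curv_{X,e_j}=-\tfrac12SX\cdot{},\qquad
 \sum_{i,j}e_i\cdot e_j\cdot\curv_{ij}=(n-1)s,\\
 \sum_{i,j}g(\curv_{ij}X,Y)\,e_i\cdot e_j\cdot{}=4\curv_{X,Y}.
\end{gather*}
The map $W\mapsto\varphi$ is equivariant, so \eqref{eq:RW} implies
\begin{equation}\label{eq:Rphi}
 \curv_{X,Y}\varphi=Y\cdot\alpha(X)-X\cdot\alpha(Y).
\end{equation}
Let $\zeta=\sum_je_j\cdot\alpha(e_j)$. Put $Y=e_j$ in \eqref{eq:Rphi},
multiply by $e_j$ and sum. This gives
\[
 (n-2)\alpha(X)=X\cdot\zeta+\tfrac12SX\cdot\varphi .
\]
The same contraction in $X$ gives $\zeta=-\frac s2\varphi$, and
\eqref{eq:alpha} follows. The trace of \eqref{eq:RW} in $Y,Z$ is now
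\eqref{eq:T}.

Next put $X=e_i$, $Y=e_j$ in \eqref{eq:RW}, multiply by $e_i\cdot e_j$
and sum:
\[
 (n-1)s\,W(Z)-4T(Z)=-2Z\cdot\zeta-2\alpha(Z)=(sZ-PZ)\cdot\varphi .
\]
Eliminating $T$ by \eqref{eq:T} yields \eqref{eq:key}. The Clifford
contraction of \eqref{eq:key} is the first identity in \eqref{eq:aux}.
The second follows from \eqref{eq:Rphi} and \eqref{eq:alpha}.
\end{proof}

\begin{lem}\label{real}
If $W\ne0$, then $a^2$ is real.
\end{lem}

\begin{proof}
We put $X=e_j$ in \eqref{eq:T}, pair with $W_j$, sum over $j$ and take
imaginary parts. Write $\curv=\curv^0+2\ii b\rho$ with $\curv^0$ real.
The sum $\sum_{i,j}\langle\curv^0_{ji}W_i,W_j\rangle$ is real, because
$\curv^0_{ji}$ is skew-Hermitian and skew in $i,j$. The corresponding
sum for $\rho$ is $\frac12(|\varphi|^2-|W|^2)$. The left hand side thus
has imaginary part
\[
 b(|\varphi|^2-|W|^2)-2b(n-1)|W|^2 .
\]
By \eqref{eq:aux} we have
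$\sum_j\bar\lambda_je_j\cdot W_j=(s-2\ii b)\varphi$. Hence
\[
 \sum_j\langle\lambda_je_j\cdot\varphi,W_j\rangle
 =-\langle\varphi,(s-2\ii b)\varphi\rangle ,
\]
whose imaginary part is $(n-2)b|\varphi|^2$. Together,
\[
 b\Big((2n-1)|W|^2+\tfrac{n(n-3)}2|\varphi|^2\Big)=0 .
\]
Since $n\ge3$, we get $b=0$.
\end{proof}

\begin{lem}\label{Pzero}
If $\varphi\ne0$, then $P=0$.
\end{lem}

\begin{proof}
The tensor $\curv$ is real by Lemma~\ref{real}, and the spinors
$e_i\cdot\varphi$ are linearly independent over $\er$. Suppose that
$W_j=c_je_j\cdot\varphi$ for some index $j$ and some $c_j\in\er$. Then
\eqref{eq:RW} for $(X,Y,Z)=(e_i,e_j,e_j)$, $i\ne j$, together with
\eqref{eq:alpha} and \eqref{eq:aux}, reads
\begin{equation}\label{eq:ijj}
 c_j(\curv_{ij}e_j)\cdot\varphi-W(\curv_{ij}e_j)
 =\tfrac12\big(\lambda_i+c_j(\lambda_i+\lambda_j)\big)e_i\cdot\varphi .
\end{equation}

\emph{First suppose that $s\ne0$.} The linear forms
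$(n-5)s-4(n-2)\lambda$ and $s+(2n-3)\lambda$ in $(s,\lambda)$ have
determinant $(n-1)(2n-7)\neq0$. By \eqref{eq:key} the first of them
therefore vanishes at no $\lambda_i$, and
\[
 W_i=c_ie_i\cdot\varphi,\qquad c_i=q(\lambda_i),\qquad
 q(\lambda)=\frac{s+(2n-3)\lambda}{(n-5)s-4(n-2)\lambda},
\]
with $q$ injective. The definition of $\varphi$ and \eqref{eq:aux} give
$\sum c_i=-1$ and $\sum\lambda_ic_i=-s$.

The coefficient of $e_i\cdot\varphi$ on the left of \eqref{eq:ijj} is
$(c_j-c_i)\,g(\curv_{ij}e_j,e_i)$, which is skew in $i,j$. Hence
\begin{equation}\label{eq:pair}
 (\lambda_i+\lambda_j)(1+c_i+c_j)=0\qquad\text{for }i\ne j .
\end{equation}
Summing over $j\ne i$ we get
\begin{equation}\label{eq:sum}
 (n-3)\lambda_i+\big((n-4)\lambda_i+s\big)c_i=0 .
\end{equation}
If $n=3$, this says that each $c_i$ is $0$ or $q(s)=-\frac23$. That
contradicts $\sum c_i=-1$.

Let $n\ge4$. No $\lambda_i$ is zero, since \eqref{eq:sum} would give
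$q(0)=0$. By \eqref{eq:pair} with $i=1$, the numbers
$\lambda_2,\dots,\lambda_n$ take at most two values. So there is a
repeated eigenvalue $\mu$. By \eqref{eq:pair} it satisfies
$q(\mu)=-\frac12$, that is,
\[
 \mu=-\tfrac{n-3}2\,s .
\]
In particular no other eigenvalue is repeated. By \eqref{eq:pair} again,
any other eigenvalue equals $-\mu$. Thus $s=n\mu$ or $s=(n-2)\mu$. This
is impossible, because $s$ and $\mu$ have opposite signs.

\emph{Now suppose that $s=0$} and that $I=\{j:\lambda_j\ne0\}$ is
nonempty. By \eqref{eq:key} we have $W_j=c\,e_j\cdot\varphi$ for
$j\in I$, where $c=-\frac{2n-3}{4(n-2)}$. The real linear map
$\Theta(Z)=cZ\cdot\varphi-W(Z)$ therefore has rank at most $n-|I|$. For
$j\in I$ the left hand side of \eqref{eq:ijj} is
$\Theta(\curv_{ij}e_j)$. So the image of $\Theta$ contains
$e_i\cdot\varphi$ for every $i\notin I$, and hence equals the real span
of these spinors. For distinct $i,j\in I$ the right hand side of
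\eqref{eq:ijj} must then vanish, which gives
$\lambda_i=-c(\lambda_i+\lambda_j)=\lambda_j$. All nonzero eigenvalues
are thus equal, contradicting $s=0$.
\end{proof}

\subsection{Classification of solutions}

\begin{prop}\label{top}
Let $\Phi$ be a nonzero Killing spinor-valued $(n-1)$-form with Killing
number $a\in\ce\setminus\{0\}$. Then $a$ is real or imaginary,
\[
 \Ric=4a^2(n-1)g,
\]
and $\Phi$ is special with $c=4a^2$. After rescaling $g$ so that
$4a^2=\pm1$, all solutions are therefore given by the correspondence
\textup{(B)}.
\end{prop}

\begin{proof}
Equation \eqref{eq:W} gives
$\nabla_X\varphi=-aX\cdot\varphi-2aW(X)+X\cdot\chi$. Suppose that
$\varphi=0$ on a nonempty open set. There $2aW(X)=X\cdot\chi$, and
Clifford contraction gives $0=2a\varphi=-n\chi$. So $W=0$ on this set,
contradicting (A). Hence $\varphi\ne0$ on a dense set. By
Lemmas~\ref{real} and \ref{Pzero}, $a^2$ is real and $P=0$ everywhere.
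Then $\Lambda=0$ by \eqref{eq:alpha}.
\end{proof}

If $\psi$ is a Killing spinor with Killing number $-a$, then
$W(X)=X\cdot\psi$ solves \eqref{eq:W} with $\chi=2a\psi$. For real $a$
there are usually no other solutions.

\begin{cor}
In Proposition~\ref{top}, let $a$ be real and let $M$ be complete and
simply connected. Then $M$ is homothetic to a round sphere or to a
$3$-Sasakian manifold, or else every solution has the form
$W(X)=X\cdot\psi$ for a Killing spinor $\psi$.
\end{cor}

\begin{proof}
We follow the method of \cite{bar93}. Normalize $a=\pm\frac12$. Then $M$
is compact and its cone is Ricci-flat. By Gallot's theorem \cite{gal79}
the cone is flat or irreducible. Suppose that $M$ is neither round nor
$3$-Sasakian. By Berger's list the holonomy of the cone is then
$\mathrm{SO}(n+1)$, $\mathrm{SU}(k)$ with $k\ge3$, $\mathrm G_2$ or
$\mathrm{Spin}(7)$.

In the first case there is no invariant spinor-valued form, since
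$-1\in\mathrm{Spin}(n+1)$ acts by $-1$. In the other cases the spin
module is $\bigoplus_j\bigwedge^j\ce^k$, $\ce\oplus\ce^7$ and
$\ce\oplus\ce^7\oplus\ce^8$, respectively. So the invariant spinors, and
also the invariant spinor-valued $1$-forms, form spaces of dimension
$2$, $1$ and $1$. By Hodge duality on the cone and (B), the solutions
and the Killing spinors have the same dimension, summed over both signs
of $a$. The injective map $\psi\mapsto W$ is therefore onto.
\end{proof}

\section{Forms of degree $2$ in dimension $4$}\label{sec:four}

Let $n=4$ and $p=2$. At a fixed point we use $\rho$ to identify
bivectors with $\mathfrak{so}(4)=\ImH\oplus\ImH$. The half-spinor spaces
$\Sigma^\pm\simeq\ce^2$ carry complex linear actions of $\mathbb H$, and
$(x,y)$ acts by $x$ on $\Sigma^+$ and by $y$ on $\Sigma^-$. The bivector
$(x,y)$ is decomposable if and only if $|x|=|y|$. The standard
decomposition of the curvature operator is
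\[
 \curv(x,y)=(Ax+By,\;B^tx+Cy).
\]
Here $A+4a^2\id$ and $C+4a^2\id$ are real and symmetric with equal
traces. The map $B$ is real and represents the trace-free Ricci tensor.

Write the $\Sigma^+$-component of $\Phi$ as $\Phi^+(x,y)=F(x)+G(y)$, and
put $(u\cdot F)(x)=uF(x)-F([u,x])$. For $0\ne u\in\ImH$ the map
$F\mapsto u\cdot F$ is injective, because its eigenvalues are odd
multiples of $\ii|u|$.

By \eqref{eq:int} we have $(\curv_{X,Y}\Phi)(X,Y)=0$. So the quadratic
form $\omega\mapsto(\curv(\omega)\Phi^+)(\omega)$ vanishes on the cone
$|x|=|y|$. It therefore equals $(|x|^2-|y|^2)\kappa$ for some
$\kappa\in\Sigma^+$. Separating the degrees in $x$ and $y$ gives
\begin{align}
 (Ax)F(x)-F([Ax,x])&=|x|^2\kappa,\label{eq:xx}\\
 (By)G(y)-G([Cy,y])&=-|y|^2\kappa,\label{eq:yy}\\
 (Ax)G(y)+(By\cdot F)(x)&=G([B^tx,y]).\label{eq:xy}
\end{align}

\begin{lem}
We have $\kappa=0$.
\end{lem}

\begin{proof}
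Suppose that $\kappa\ne0$. Choose an orthonormal eigenbasis
$i_1,i_2,i_3=i_1i_2$ of $A$, with eigenvalues $\alpha_r$. By
\eqref{eq:xx} they are nonzero, and $F(i_r)=-u_ri_r\kappa$ with
$u_r=1/\alpha_r$. Polarizing \eqref{eq:xx} gives
\[
 \alpha_1i_1F(i_2)+\alpha_2i_2F(i_1)=2(\alpha_1-\alpha_2)F(i_3),
\]
that is, $(u_1-u_3)^2=(u_2-u_3)^2$. The same holds cyclically. The three
differences $u_1-u_2$, $u_2-u_3$, $u_3-u_1$ have equal squares and sum
to zero, so they vanish. Thus $A=\alpha\,\id$ and
$F(x)=-\alpha^{-1}x\kappa$, and \eqref{eq:xy} becomes
\[
 x\big(\alpha G(y)-\alpha^{-1}(By)\kappa\big)=G([B^tx,y]).
\]
For each $y\ne0$ there is $x\ne0$ with $B^tx\in\er y$. Hence
$G(y)=\alpha^{-2}(By)\kappa$. It follows that $B[B^tx,y]=0$ for all
$x,y$, so $B$ is singular.

On the other hand, \eqref{eq:yy} now reads
\[
 \big(|By|^2+B[Cy,y]\big)\kappa=\alpha^2|y|^2\kappa .
\]
Taking for $y$ an eigenvector of $C$ shows that $\alpha^2$ is real.
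Since $B[Cy,y]\in\ImH$, we get $|By|^2=\alpha^2|y|^2$ for all $y$. So
$B$ is invertible, a contradiction.
\end{proof}

\begin{lem}\label{rankone}
Suppose that $B\ne0$ and $\Phi^+\ne0$. Then $A$ and $B$ are real of rank
one and have the same image, and $(\tr A)^2=4|B|^2$. The image of $B^t$
is spanned by an eigenvector of $C$. If $\gamma_1$ is its eigenvalue and
$\gamma_2,\gamma_3$ are the other two, then
$|B|^2=4(\gamma_1-\gamma_2)(\gamma_1-\gamma_3)$.
\end{lem}

\begin{proof}
Choose an orthonormal eigenbasis $j_1,j_2,j_3=j_1j_2$ of $C$, with
eigenvalues $\gamma_r$, such that $u=Bj_1\ne0$. Put $G_r=G(j_r)$. We
have $G\ne0$, since otherwise \eqref{eq:xy} would give $u\cdot F=0$ and
so $\Phi^+=0$. Equation \eqref{eq:yy} gives $(Bj_r)G_r=0$. In particular
$G_1=0$, and by polarization
\[
 uG_2=2(\gamma_1-\gamma_2)G_3,\qquad uG_3=2(\gamma_3-\gamma_1)G_2 .
\]
Hence $G_2$ and $G_3$ are both nonzero, $Bj_2=Bj_3=0$, and
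\[
 |B|^2=|u|^2=4(\gamma_1-\gamma_2)(\gamma_1-\gamma_3).
\]

Now $B^tx=\langle u,x\rangle j_1$. Equation \eqref{eq:xy} with $y=j_1$
gives $u\cdot F=0$, so $F=0$. With $y=j_2,j_3$ it then gives
\[
 (Ax)G_2=2\langle u,x\rangle G_3,\qquad
 (Ax)G_3=-2\langle u,x\rangle G_2 .
\]
The annihilator of $G_2$ in $\ImH\otimes\ce=\mathfrak{sl}(2,\ce)$ is a
line, so $A$ is not injective on $u^\perp\otimes\ce$. Thus $0$ is an
eigenvalue of $A$, and so $a^2$ and $A$ are real. Nonzero quaternions
act invertibly, hence $A$ vanishes on $u^\perp$ and $Au=(\tr A)u$.
Putting $x=u$ gives $(\tr A)^2=4|u|^2$.
\end{proof}

\begin{prop}\label{four}
A Riemannian spin $4$-manifold with a nonzero Killing spinor-valued
$2$-form with Killing number $a\ne0$ is Einstein.
\end{prop}

\begin{proof}
If $\Phi^-=0$ on an open set, the $\Sigma^-$-component of
\eqref{eq:kill} gives $aX\cdot(X\intp\Phi^+)=0$ there, so $\Phi^+=0$ as
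well. The same holds with the chiralities exchanged. By (A), both
$\Phi^+$ and $\Phi^-$ are nonzero on a dense open set.

Suppose that $B\ne0$ at a point of this set. We apply
Lemma~\ref{rankone} to $\Phi^+$, and also to $\Phi^-$ with $(A,B,C)$
replaced by $(C,B^t,A)$. The latter shows that $C$ has rank one and the
same image as $B^t$. So $\gamma_2=\gamma_3=0$ and
$\gamma_1=\tr C=\tr A$. The former then gives
$|B|^2=4(\tr A)^2=16|B|^2$, a contradiction.
\end{proof}

\section{Circle bundles}\label{sec:circle}

Let $(Q,h,J)$ be a Kähler manifold of complex dimension $m$, with Kähler
form $\omega(X,Y)=h(JX,Y)$. Let $\pi\colon M\to Q$ be a principal circle
bundle, and let $\eta$ be a nonzero constant multiple of a connection
form such that $\dif\eta=2\pi^*\omega$. The metric $g=\pi^*h+\eta^2$ is
Sasakian, and
\begin{equation}\label{eq:ricsas}
 \Ric^g=\pi^*(\Ric^h-2h)+2m\,\eta^2 .
\end{equation}
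Let $\xi$ be the vector field dual to $\eta$. Let $D$ be the pull-back
connection on $TM=\pi^*TQ\oplus\er\xi$, with $D\xi=0$. Then
$\nabla=D+\Gamma$, where for horizontal $X,Y$
\begin{equation}\label{eq:Gamma}
 \Gamma_X\xi=JX,\quad\Gamma_XY=-g(JX,Y)\xi,\quad
 \Gamma_\xi Y=JY,\quad\Gamma_\xi\xi=0 .
\end{equation}

\subsection{Horizontal solutions}

Assume that $M$ is spin. For $\eps=\pm1$ consider the $D$-parallel line
bundle
\[
 L_\eps=\{\psi\in\Sigma M: JX\cdot\psi=\ii\eps X\cdot\psi
 \text{ for all horizontal }X\}.
\]
The element $J\in\mathfrak u(m)$ acts on $L_\eps$ by $-\ii\eps m/2$, and
on the canonical bundle $K_Q$ by $-\ii m$. So the curvature of $D$ on
$L_\eps$ is $\eps/2$ times that of $\pi^*K_Q$. Recall that the curvature
of $K_Q$ is $\ii$ times the Ricci form.

Multiplication by $\xi$ preserves $L_\eps$, so it acts there by
$\ii\delta$ with $\delta=\pm1$. Put $a=\eps\delta/2$. For horizontal $X$
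and $\psi\in L_\eps$ we have
$\Gamma_X\psi=\frac12\xi\cdot JX\cdot\psi=aX\cdot\psi$. Also
$\Gamma_\xi\psi-a\xi\cdot\psi=-\ii\eps\frac{m+1}2\psi$. Therefore
$\nabla^a$ preserves $L_\eps$, and
\begin{equation}\label{eq:line}
 \nabla^a=D-\ii\eps\tfrac{m+1}2\,\eta\qquad\text{on }L_\eps .
\end{equation}
This is the $\mathrm{Spin}^c$ Killing spinor of \cite{mor97}. The
curvature of \eqref{eq:line} vanishes only if $g$ is Einstein. The idea
is to cancel it against the curvature of a line bundle of forms.

\begin{lem}\label{hor}
Let $\Phi$ be a horizontal form of type $(p,0)$, $p\geq1$, with values
in $L_\eps$. Suppose that there is a horizontal $L_\eps$-valued
$(p+1)$-form $\Psi$ such that
\[
 D_X\Phi=X\intp\Psi\ \text{ for horizontal }X,\qquad
 D_\xi\Phi=\ii\tau\Phi,\qquad \tau=p+1+\eps\tfrac{m+1}2 .
\]
Then $\Phi$ is a Killing spinor-valued form with Killing number
$a=\pm\frac12$.
\end{lem}

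\begin{proof}
We have $JX\intp\Phi=\ii X\intp\Phi$. By \eqref{eq:Gamma}, the action of
$\Gamma_X$ on the form part of $\Phi$ is
$-\ii\eta\wedge(X\intp\Phi)=X\intp(\ii\eta\wedge\Phi)$, and that of
$\Gamma_\xi$ is $-\ii p\Phi$. With \eqref{eq:line} we get
\[
 \nabla^a_X\Phi=X\intp(\Psi+\ii\eta\wedge\Phi),\qquad
 \nabla^a_\xi\Phi=\ii\big(\tau-p-\eps\tfrac{m+1}2\big)\Phi=\ii\Phi .
\]
This is \eqref{eq:kill} with $\Xi=\Psi+\ii\eta\wedge\Phi$.
\end{proof}

\subsection{Compact non-Einstein examples}

\begin{prop}\label{product}
Let $n\ge5$ be odd and $1\le p\le\frac{n-3}2$. There is a compact simply
connected Sasakian spin $n$-manifold which is not Einstein and carries a
nowhere vanishing Killing spinor-valued $p$-form with Killing number
$\pm\frac12$.
\end{prop}

\begin{proof}
Write $n=2m+1$, so that $p<m$. Take $\eps=1$ and
$\tau=p+1+\frac{m+1}2$. Let
\[
 Q=Q_1\times Q_2=\ce P^p\times\ce P^{m-p},
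\]
with Fubini--Study metrics of Einstein constants $\mu_1=4\tau/3$ and
$\mu_2=4\tau$, and Kähler forms $\omega_1,\omega_2$. Then
\[
 [\omega]=\tfrac{\pi}{2\tau}\big(3c_1(Q_1)+c_1(Q_2)\big).
\]
Write $3c_1(Q_1)+c_1(Q_2)=ke$ with $k\in\mathbb Z$ and $e$ a primitive
integral class. Let $M$ be the circle bundle with Euler class $e$. It
carries a form $\eta$ as above, because $[\omega]$ is a multiple of $e$.
It is simply connected because $e$ is primitive. It is spin because
$w_2(M)\equiv\pi^*c_1(Q)\equiv k\pi^*e=0$ modulo $2$. Since
$\mu_1\ne\mu_2$, it is not Einstein by \eqref{eq:ricsas}.

On the line bundle $\pi^*K_{Q_1}\otimes L_1$ the curvature of $D$ is the
pull-back of
\[
 \ii\mu_1\omega_1+\tfrac\ii2(\mu_1\omega_1+\mu_2\omega_2)
 =2\ii\tau\omega .
\]
So $D-\ii\tau\eta$ is flat and has a nonzero global parallel section
$\Phi$. Lemma~\ref{hor} applies with $\Psi=0$.
\end{proof}

There are also counterexamples arbitrarily close to the round metric.
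Write the unit sphere metric of $S^{2m+1}\to\ce P^m$ as
$\pi^*h+\eta^2$, and consider the Berger metrics
\[
 g_t=t\,\pi^*h+t^2\eta^2,\qquad t>0 .
\]
They belong to the above class, with data $(th,t\eta)$. By
\eqref{eq:ricsas}, $g_t$ is Einstein only for $t=1$. Its scalar
curvature is $2m\big(\frac{2m+2}t-1\big)$, which takes both signs.

\begin{prop}\label{berger}
For all $p\ge1$ and $t>0$, the Berger sphere $(S^{4p+3},g_t)$ carries a
nonzero Killing spinor-valued $p$-form with Killing number $\pm\frac12$.
So does a compact Heisenberg nilmanifold of dimension $4p+3$.
\end{prop}

\begin{proof}
Take $m=2p+1$ and $\eps=-1$, so that $\tau=0$. First let $t=1$. The
connection \eqref{eq:line} is then flat. So $L_{-1}$ has a nowhere
vanishing section $\psi$ with $D_X\psi=0$ for horizontal $X$ and
$D_\xi\psi=-\ii(p+1)\psi$.

Let $\sigma\ne0$ be a constant $(p+1,0)$-form on $\ce^{m+1}$ and let $z$
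be the position vector, so that $\xi=\ii z$. The restriction $\beta$ of
$z\intp\sigma$ to the sphere is horizontal of type $(p,0)$. It satisfies
$\nabla_Y\beta=Y\intp\sigma|_{TS^{2m+1}}$ for all $Y$. By
\eqref{eq:Gamma} this gives
\[
 D_X\beta=X\intp\sigma_H,\qquad D_\xi\beta=\ii(p+1)\beta,
\]
where $\sigma_H$ is the horizontal part of $\sigma$. Hence
$\Phi=\beta\otimes\psi$ satisfies
\[
 D_X\Phi=X\intp(\sigma_H\otimes\psi),\qquad D_\xi\Phi=0 .
\]
Now identify the spinor bundles of $g_1$ and $g_t$ by rescaling
horizontal and vertical frames. This preserves $D$ and $L_{-1}$, so the
last two equations hold for every $t$. Lemma~\ref{hor} applies.

For the second claim let $Q$ be the flat torus
$\ce^m/(\mathbb Z+\ii\mathbb Z)^m$, and let $M$ have Euler class
$[\omega]$. Then $TM$ has a global $D$-parallel frame, which defines a
spin structure. Apply Lemma~\ref{hor} to
$\dif z_1\wedge\dots\wedge\dif z_p\otimes\psi$, where $\psi\ne0$ is a
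constant section of $L_{-1}$.
\end{proof}

\begin{rem}
The computer search reported in \cite[Section 7]{sz20} included Berger
spheres of dimension $7$, but did not find the solutions of
Proposition~\ref{berger}. The range of parameters tested is not recorded
there.
\end{rem}

\section{Warped products}\label{sec:warp}

\subsection{Lifting solutions}

The following lemma combines the familiar lifts of Killing spinors and
of Killing--Yano forms to warped products.

\begin{lem}\label{lift}
Let $(N,h)$ be a Riemannian spin manifold of dimension $n-1$ with a
nonzero Killing spinor-valued $p$-form with Killing number $b$. Let
$a\ne0$, and let $f$ be a positive function on an interval $I$ with
\[
 f''=-4a^2f,\qquad (f')^2+4a^2f^2=4b^2 .
\]
Then $M=I\times N$ with $g=\dif t^2+f^2h$ carries a nonzero Killing
spinor-valued $p$-form with Killing number $a$ or $-a$. The metric $g$
is Einstein if and only if $\Ric^h=4b^2(n-2)h$.
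\end{lem}

\begin{proof}
The warped product formulas give
\[
 \Ric^g-4a^2(n-1)g=\Ric^h-4b^2(n-2)h .
\]
The right hand side vanishes on $\nu=\partial_t$, which proves the last
claim.

Trivialize $\Sigma M$ along the $t$-lines by parallel transport. For
$X\in TN$ put $X*\psi=f^{-1}\nu\cdot X\cdot\psi$. With this
multiplication the restriction of $\Sigma M$ to a slice is a Clifford
module over $(N,h)$. It contains $\Sigma N$ as a parallel submodule, and
the spinorial Gauss formula reads
$\nabla_X=\nabla^h_X+\frac12f'X*{}$, cf.\ \cite{bgm05}. Since
$X\cdot\psi=-f\nu\cdot(X*\psi)$, we have
\[
 \nabla^a_\nu=\partial_t-a\nu\cdot{},\qquad
 \nabla^a_X=\nabla^h_X+w\cdot X*{},\qquad w=\tfrac12f'+af\nu .
\]

The element $w$ lies in the commutative algebra
$\ce[\nu]\simeq\ce\oplus\ce$. Let the bar denote the complex linear
involution $\nu\mapsto-\nu$, which swaps the two summands. Then
$X*(E\cdot\psi)=\bar E\cdot(X*\psi)$ for $E\in\ce[\nu]$. The assumptions
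on $f$ say that $w'=2a\nu w$ and $w\bar w=b^2$.

Fix $t_0\in I$, put $w_0=w(t_0)$, and choose $E_0$ with
$w_0\bar E_0=-bE_0$ as follows. If $b\ne0$ and $w_0=(w_1,w_2)$, take the
invertible element $E_0=(w_1,-b)$. If $b=0$, take $E_0=w_0$. Then
$E=e^{a(t-t_0)\nu}E_0$ satisfies $w\bar E=-bE$ for all $t$. Hence for
every spinor field $\psi$ on $N$,
\[
 \nabla^a_\nu(E\cdot\psi)=0,\qquad
 \nabla^a_X(E\cdot\psi)=E\cdot(\nabla^h_X\psi-bX*\psi).
\]
For an ordinary $p$-form $\beta$ pulled back from $N$ we have
\[
 \nabla_\nu\beta=-p\tfrac{f'}f\beta,\qquad
 \nabla_X\beta=\nabla^h_X\beta-\tfrac{f'}f\,\dif t\wedge(X\intp\beta).
\]
So if $(\Phi,\Xi)$ is the given solution on $N$, then
\[
 \widetilde\Phi=f^{p+1}E\cdot\Phi,\qquad
 \widetilde\Xi=f^{p+1}E\cdot\Xi+f^pf'\,\dif t\wedge(E\cdot\Phi)
\]
solve \eqref{eq:kill} on $M$.

If $b\ne0$, then $\widetilde\Phi\ne0$. If $b=0$, replacing $a$ by $-a$
replaces $w_0$ by $\bar w_0$. The difference $w_0-\bar w_0=2af(t_0)\nu$
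is invertible, so at least one of the two lifts is nonzero.
\end{proof}

\subsection{Complete non-Einstein examples}

\begin{prop}\label{degone}
For every $n\ge3$, the complete metric $\dif t^2+9\cosh^2t\;g_{H^{n-1}}$
on $\er\times H^{n-1}$ is not Einstein and carries a nonzero Killing
spinor-valued $1$-form with Killing number $\pm\frac\ii2$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lift} to the solutions (C), with $b=\frac32\ii$,
$a=\frac\ii2$ and $f=3\cosh t$. Here
$\Ric^h-4b^2(n-2)h=8(n-2)h\ne0$.
\end{proof}

In the same way $\dif t^2+9\sin^2t\;g_{S^{n-1}}$ is an incomplete
counterexample with real Killing number, for every $n\ge3$.

\begin{prop}\label{alldeg}
Let $n\ge9$, and let $(N,h)$ be the product of $\mathrm{SU}(3)$, with a
bi-invariant metric, and the flat space $\er^{n-9}$. The complete metric
$\dif t^2+e^{2t}h$ on $\er\times N$ is not Einstein. For every
$1\le p\le n-2$ it carries a nonzero Killing spinor-valued $p$-form with
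Killing number $\pm\frac\ii2$.
\end{prop}

\begin{proof}
The holonomy algebra of $N$ is $\mathfrak{su}(3)$, acting by the adjoint
representation on the first factor. On the spin module its highest
weight is half the sum of the positive roots. For $\mathfrak{su}(3)$
this is the highest root, so the spin module contains the adjoint
representation. As $N$ is simply connected, it carries a nonzero
parallel spinor-valued $1$-form $\Theta$, cf.\ \cite{hit01},
\cite{hs19}.

Put $d=n-1$ and consider the parallel operators on $N$
\[
 U\Phi=\sum_ie_i^\flat\wedge(e_i\cdot\Phi),\qquad
 V\Phi=\sum_ie_i\intp(e_i\cdot\Phi).
\]
The Clifford relations give $VU-UV=2k-d$ on forms of degree $k$. The
parallel spinor $V\Theta$ vanishes, because $N$ is not Ricci-flat. By
induction,
\[
 VU^k\Theta=k(k+1-d)\,U^{k-1}\Theta .
\]
Hence $U^k\Theta\ne0$ for $0\le k\le d-2$. These are parallel forms of
degrees $1,\dots,n-2$, and so solutions with $b=0$. Apply
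Lemma~\ref{lift} with $a=\frac\ii2$ and $f=e^t$.
\end{proof}

\subsection{The range of degrees}

Let $n\ge3$ and $1\le p\le n$. We say that $(n,p)$ \emph{forces the
Einstein condition} if every connected Riemannian spin $n$-manifold
carrying a nonzero Killing spinor-valued $p$-form with nonzero Killing
number is Einstein.

\begin{thm}\label{main}
\begin{enumerate}
\item[a)] If $p\ge n-1$ or $(n,p)=(4,2)$, then $(n,p)$ forces the
Einstein condition.
\item[b)] If $p=1$, or if $n\ge9$ and $p\le n-2$, then $(n,p)$ does not
force it, even among complete manifolds. The pairs $(7,2)$ and $(8,2)$
do not force it either.
\item[c)] If $n\ge5$ is odd and $p\le\frac{n-3}2$, then $(n,p)$ does not
force it even among compact simply connected manifolds.
\end{enumerate}
In particular, for $n=3$ and for all $n\ge9$ the Einstein condition is
forced exactly when $p\ge n-1$. For $n=4$ it is forced exactly when
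$p\ge2$.
\end{thm}

\begin{proof}
A solution of degree $n$ is $\vol\otimes\psi$ with $\psi$ a Killing
spinor, so the metric is Einstein by \cite{fri80}. The rest of a) is
Propositions~\ref{top} and \ref{four}. Part c) is
Proposition~\ref{product}, and it includes the pair $(7,2)$. Applying
Lemma~\ref{lift} to that example, with $a=\frac12$ and $f=\sin t$, gives
the pair $(8,2)$. The rest of b) is Propositions~\ref{degone} and
\ref{alldeg}.
\end{proof}

\section{Final remarks and comments}

The assumption $a\ne0$ in Proposition~\ref{top} is necessary. The proof
of Proposition~\ref{alldeg} gives a nonzero parallel spinor-valued
$(n-1)$-form on $\mathrm{SU}(3)\times\er^{n-8}$, which is not Einstein
for $n\ge9$.

Theorem~\ref{main} leaves twelve pairs undecided. They are
$2\le p\le n-2$ for $n=5,6$, and $3\le p\le n-2$ for $n=7,8$.
Proposition~\ref{four} shows that the threshold $p\ge n-1$ does not
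persist in all low dimensions, so these cases need separate arguments.

On a compact manifold the Killing number is always real. Indeed, along a
geodesic with unit velocity $v$, the form $u=v\intp\Phi$ satisfies
$\nabla_vu=av\cdot u$. The norms of its components in the
$\pm\ii$-eigenspaces of $v$ are thus constant multiples of
$e^{\mp t\operatorname{Im}a}$, and they must stay bounded. We do not
know whether compact non-Einstein examples with $a\ne0$ exist in
dimension $3$, in even dimensions, or in odd dimensions with
$\frac{n-1}2\le p\le n-2$.

\end{document}
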